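# Almost regular induced subgraphs of superlogarithmic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Fajtlowicz and Staton conjectured that every $n$-vertex graph has a regular induced subgraph on $\omega(\log n)$ vertices. We prove this up to an error of one in the degrees: every $n$-vertex graph has an induced subgraph on $\omega(\log n)$ vertices whose maximum and minimum degrees differ by at most $1$.

## 1. Introduction

Logarithms are to base 2. Let $F(n)$ be the largest integer such that every $n$-vertex graph has a regular induced subgraph on at least $F(n)$ vertices. Erdős, Fajtlowicz and Staton [8] conjectured that $F(n)/\log n\to\infty$.

**Previous results.** The best asymptotic lower bound, $F(n)\ge(\frac12+c)\log n$, comes from cliques and independent sets [5]. The best upper bound, $F(n)\le(\sqrt{2e}+o(1))\sqrt n$, is due to Dyson and McKay [7], following Bollobás and Alon, Krivelevich and Sudakov [1].

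The main positive result is a relaxation proved in [1]. For small fixed $\varepsilon>0$, there is always an induced subgraph on at least $n^{\varepsilon^2/(250\ln(1/\varepsilon))}$ vertices whose degrees agree up to a *factor* $1+\varepsilon$. Its degrees may differ by a power of $n$. To my knowledge, no superlogarithmic bound was known when the degrees must agree up to an additive constant, however large.

**New results.** We settle the additive relaxation for every positive constant.

**Theorem 1.** *For every $K$ and all sufficiently large $N$, every graph on $N$ vertices has an induced subgraph on at least $K\log N$ vertices whose maximum and minimum degrees differ by at most $1$.*

The conjecture itself has $0$ in place of $1$, and I do not prove it. Section 5 explains where the last unit is lost.

An $N$-vertex graph is *$C$-Ramsey* if it has no clique or independent set of size $C\log N$. Cliques and independent sets are regular, so Theorem 1 follows from the next result with $C=K$.

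**Theorem 2.** *For all $C,K>0$ and sufficiently large $N$, every $C$-Ramsey graph on $N$ vertices has a nonempty induced subgraph with all degrees in $\{d,d+1\}$, for some $d\ge K\log N$.*

In particular, for every fixed $c>0$, every $n$-vertex graph has an induced subgraph on $\omega(\log n)$ vertices whose degrees agree up to a factor $1+c/\log n$.

**Method.** Narayanan, Sahasrabudhe and Tomon [12] control the number of edges of an induced subgraph of a Ramsey graph as follows. They pass to a subgraph with diverse neighbourhoods [4] and fix a random core that is correct on a coarse scale. They then treat degrees into the core as weights, and add a few vertices to adjust the count on finer scales.

We apply this idea to the whole degree sequence, so our weights are vectors of dimension $K\log n$. A small set of added vertices first reduces every error to $O(1)$. A bounded number of further vertices then corrects all these errors at once. One vertex carries only $\log n$ bits, so these vertices must be chosen jointly, and their joint effect could obey hidden congruences. We exclude every modulus except 2 using the polynomial Freiman–Ruzsa theorem. Finally, a gadget reserved at the start repairs the degrees of the correcting vertices.

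We omit inessential floors, and write $a\pm b$ for a number in $[a-b,a+b]$.

## 2. The host graph

We use three known results.

**(T1) Richness** ([11, Lemma 4.4], a special case). For every $C$ there is $\rho_0\in(0,1)$ such that every large $C$-Ramsey graph on $N$ vertices has an induced subgraph on $n_1\ge\sqrt N$ vertices with the following property. For each vertex set $W$ with $|W|\ge N^{-\rho_0/2}n_1$, at most $n_1^{1/10}$ vertices have at most $\rho_0|W|$ or at least $(1-\rho_0)|W|$ neighbours in $W$.

**(T2) Regular subsets** ([6]). For every $\varepsilon>0$ there is $c>0$ such that every graph on $n$ vertices has a set $U$ of at least $cn$ vertices for which $(U,U)$ is an $\varepsilon$-regular pair.

**(T3) Large additive energy** (the Balog–Szemerédi–Gowers theorem [15, §2.5], followed by [10, Theorem 1.1]). Let $\Gamma$ be an abelian group with $q\Gamma=0$. Suppose a finite set $B\subseteq\Gamma$ has at least $|B|^3/M$ solutions to $b_1+b_2=b_3+b_4$. Then some coset of a subgroup $H$ with $|H|\le|B|$ contains at least $(2M)^{-O_q(1)}|B|$ elements of $B$.

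For a graph on a set $V$ of $n$ vertices, put $L=\log n$ and let $A$ be the adjacency matrix. A probability measure $\nu$ on $V$ is *$a$-bounded* if $\nu(v)\le n^{a-1}$ for all $v$. Given parameters $\rho$ and $p$, say that $u$ *splits* $\nu$ if $\rho\le\nu(N(u))\le1-\rho$. Put $f(u,v)=A(u,v)-p$ and
$$Q(\nu)=\mathbb E_{u,u'\sim\nu}\big(\mathbb E_{x\sim\nu}f(u,x)f(u',x)\big)^2 .$$

Suppose Theorem 2 fails for a sequence of graphs with $N\to\infty$. Apply (T1), and then (T2) with $\varepsilon\to0$ slowly. This gives induced subgraphs on $n\ge n_1/\log n_1\ge N^{1/3}$ vertices. Pass to a subsequence along which their densities converge to some $p$. With $\alpha=\rho=\rho_0/4$, these graphs have two properties.

* **(R)** Every $\alpha$-bounded measure is split by all but at most $n^{1/4}$ vertices.
* **(Q)** The uniform measure $\mu$ has $Q(\mu)=o(1)$. There is a set $V^\circ$ of $(1-o(1))n$ vertices, all of degree $(p+o(1))n$.

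Property (Q) is a standard consequence of regularity. For (R), write an $\alpha$-bounded measure as a convex combination of uniform measures on sets of size $\lfloor n^{1-\alpha}\rfloor$. A vertex that fails to split it is exceptional in (T1) for at least half of these sets, by weight. So there are at most $2n_1^{1/10}$ such vertices. Note that $p\in[\rho,1-\rho]$.

From now on we work in these graphs. All constants are independent of $n$, and $n$ is large. Since $\rho$ depends only on $C$, the following proposition gives the required contradiction.

**Proposition 3.** *For every $K\ge1$ there is a nonempty induced subgraph with all degrees in $\{d,d+1\}$, where $d\ge\rho KL/2$.*

## 3. Families of tuples

An *$s$-family* is a nonempty set $\mathcal F\subseteq V^s$, with the uniform measure. Its *deficiency* is $s-\log_n|\mathcal F|$. The *pattern* of a vertex $u$ on a tuple $x$ is $(A(u,x_1),\dots,A(u,x_s))$. The *weight* of a pattern is its sum.

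### 3.1 Excluding moduli greater than two

**Lemma 4.** *For each $q$ there is $C=C(q)\ge1$ with the following property. Fix $a>0$. Let $\Gamma$ be an abelian group with $q\Gamma=0$ and $|\Gamma|=n^{O(1)}$. Let $\nu$ be a probability measure on $\Gamma$ with $\|\nu*\nu\|_2\ge n^{-a}\|\nu\|_2$. Then there are a subgroup $H$ and a set $S\subseteq\operatorname{supp}\nu$, contained in one coset of $H$, such that*
$$\nu(S)\ge n^{-Ca},\qquad |S|\ge n^{-Ca}|H|,\qquad |H|\le n^{Ca}\|\nu\|_2^{-2}.$$

*Proof.* The map $g\mapsto\|g*g\|_2^{1/2}$ is a norm, namely the $L^4$ norm of $\hat g$. By Young's inequality, the restriction of $\nu$ to points of mass below $n^{-a}/(4|\Gamma|)$ has at most half the norm of $\nu$. The other points form $O(L)$ dyadic level sets. Hence some level set $B=\{\theta<\nu\le2\theta\}$ satisfies
$$\theta^2\|1_B*1_B\|_2\ge n^{-2a}\|\nu\|_2 .$$
We also have $\theta|B|\le1$, $\theta|B|^{1/2}\le\|\nu\|_2$ and $\|1_B*1_B\|_2\le|B|^{3/2}$. Therefore
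$$\|1_B*1_B\|_2^2\ge n^{-4a}|B|^3,\qquad \theta|B|\ge n^{-2a},\qquad |B|\le n^{4a}\|\nu\|_2^{-2}.$$
Now apply (T3). ∎

**Lemma 5.** *Fix $q\ge3$ and $\Delta\ge1$. For every sufficiently large $s$ there is $\kappa>0$ such that the following holds for every $s$-family $\mathcal F$ of deficiency at most $\Delta\log s$. At most $n^{1/2}$ vertices $u$ have their weight in a single residue class modulo $q$ on at least a $1-\kappa$ fraction of $\mathcal F$.*

Step 3 of the proof adapts the approximate duality argument of [2, 3].

*Proof.* Suppose the set $R$ of such vertices has $|R|>n^{1/2}$. Take $C$ from Lemma 4 and put $a=\alpha/(100C)$. Choose $s$ large and then $\beta>0$ small. Put $j=\beta L$ and $\ell=\lceil2^{1/(30\beta)}\rceil$. Finally choose $\kappa$ small.

**Step 1: a sample with few short dependencies.** Choose $u_1,\dots,u_{j\ell}$ independently and uniformly from $R$. An *expression* for an index $i$ is a constant plus a $\pm1$ combination of at most $2j$ functions $A(u_{i'},\cdot)$ with $i'<i$, read modulo $q$. Each index has at most $q(e\ell)^{2j}\le n^{1/10}$ expressions. Call $i$ *$W$-dependent* if $A(u_i,\cdot)$ agrees on $W$ with one of them.

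We claim that with high probability, every $W$ with $|W|\ge n^{1-2\alpha/3}$ has fewer than $b=2qL/\rho$ dependent indices.

Fix $b$ indices and an expression for each, and impose the corresponding equations in increasing order. Suppose the current solution set has size at least $n^{1-2\alpha/3}$. The next expression is constant on at least a $1/q$ fraction of this set. By (R), the next vertex splits the uniform measure on that part, except with probability $n^{-1/4}$. When it does, the solution set loses at least a $\rho/q$ fraction of its elements.

Since $(1-\rho/q)^{b/2}<1/n$, the final solution set has size at least $n^{1-2\alpha/3}$ with probability at most $2^bn^{-b/8}$. There are at most $(j\ell n^{1/10})^b$ choices of indices and expressions, so the claim follows. Fix a sample satisfying it.

**Step 2: low rank.** Let $\varphi(v)=(A(u_i,v))_i\in\mathbb Z_q^{j\ell}$, and let $\nu$ be the law of $\varphi(v)$ for uniform $v$. By Markov's inequality, for at least half of the $x\in\mathcal F$, the sum $\varphi(x_1)+\dots+\varphi(x_s)$ lies in one fixed Hamming ball of radius $2\kappa j\ell$. For small $\kappa$ this ball has at most $n$ points. Hence $\|\nu^{*s}\|_2\ge n^{-2\Delta\log s}$.

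Put $m=\lfloor\frac12\log s\rfloor$ and $\nu_i=\nu^{*2^i}$. Convolving with a probability measure increases neither the $\ell^2$ norm nor the largest mass of a coset of a given subgroup. So some $i\in[m,2m)$ has $\|\nu_{i+1}\|_2\ge n^{-6\Delta}\|\nu_i\|_2$. Lemma 4 gives a subgroup $H_1$ with a coset of $\nu_i$-mass at least $n^{-6C\Delta}$.

Write bars for images modulo $H_1$. Then $\|\bar\nu_m\|_2\ge n^{-6C\Delta}$, so some $i'<m$ has $\|\bar\nu_{i'+1}\|_2\ge n^{-6C\Delta/m}\|\bar\nu_{i'}\|_2$. A second application of Lemma 4 gives $H\supseteq H_1$ with a coset of $\nu$-mass at least $n^{-6C^2\Delta/m}\ge n^{-\alpha/3}$.

The size bounds in the two applications give $|H|\le n^r$, where $r$ depends only on $q,\Delta,s$, and in particular not on $\beta$. Let $W_0\subseteq V$ be the preimage of the coset under $\varphi$.

**Step 3: many short dependencies.** Let $\Gamma=\mathbb Z_q^{j\ell}/H^\perp$, so $|\Gamma|\le n^r$. With $\omega=e^{2\pi\mathrm i/q}$, the bias
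$$B(\xi)=\big|\mathbb E_{v\in W_0}\,\omega^{\xi\cdot\varphi(v)}\big|$$
is well defined on $\Gamma$. Divide the indices into $j$ intervals of length $\ell$. A *transversal* is a $0/1$ vector with exactly one $1$ in each interval. For every $v$, a uniformly random transversal $\xi$ satisfies
$$\big|\mathbb E_\xi\,\omega^{\xi\cdot\varphi(v)}\big|\ge\cos(\pi/q)^j\ge2^{-j}.\tag{1}$$
Squaring and averaging over $W_0$, we find a transversal $\xi'$ with $\mathbb E_\xi B(\xi-\xi')\ge4^{-j}$. Let $\lambda$ be the law of $\xi-\xi'$ in $\Gamma$.

Put $\sigma_0=4^{-j}/2$ and $\sigma_{i+1}=\sigma_i^2/2$. Let $\lambda_0$ be $\lambda$ conditioned on $B\ge\sigma_0$. Let $\lambda_{i+1}$ be the law of the difference of two independent samples from $\lambda_i$, conditioned on $B\ge\sigma_{i+1}$. By Cauchy–Schwarz, that difference has expected bias at least $\sigma_i^2$ before conditioning. So for each $i$, the conditioning event defining $\lambda_i$ has probability at least $\sigma_i$.

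Put $I=\lceil r/a\rceil$. For small $\beta$ we have $\sigma_0\cdots\sigma_I\ge n^{-a}$. All the norms $\|\lambda_i\|_2$ lie in $[n^{-r/2},1]$, so some $i<I$ has $\|\lambda_{i+1}\|_2\ge n^{-a}\|\lambda_i\|_2$. The laws of the sum and of the difference of two independent samples have the same $\ell^2$ norm. Hence $\|\lambda_i*\lambda_i\|_2\ge n^{-2a}\|\lambda_i\|_2$. Lemma 4 gives a subgroup $\Lambda\le\Gamma$ and a set $S$ in one of its cosets.

Call $v,v'\in W_0$ equivalent if $\Lambda$ annihilates $\varphi(v)-\varphi(v')$. By orthogonality, the average of $B^2$ over the coset containing $S$ is at most the probability that two random elements of $W_0$ are equivalent. Thus some equivalence class $W$ satisfies
$$|W|\ge n^{-2Ca}\sigma_i^2|W_0|\ge n^{1-2\alpha/3}.$$

Undoing the conditionings shows that some coset of $\Lambda$ has $\lambda$-mass at least $n^{-(2C+1)a}$. Since $\ell^j\ge n^{1/30}$, there are more than $n^a$ transversals whose pairwise differences have constant inner product with $\varphi$ on $W$.

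By Step 1, transversals have at most $(eb/j)^j\le n^a$ different restrictions to the $W$-dependent indices, provided $\beta$ is small. So two of our transversals agree on all dependent indices. But their difference has at most $2j$ nonzero entries, each $\pm1$, so its last nonzero index is $W$-dependent. This is a contradiction. ∎

### 3.2 Prescribing one weight

Put $\gamma=\rho/8$ and $\alpha'=\gamma\alpha/4$. A family is *$a$-spread* if $\Pr(x_I=y)\le n^{(a-1)|I|}$ for every set $I$ of coordinates and every $y$.

**Lemma 6.** *Let $\mathcal F$ be an $\alpha'$-spread $s$-family. For all but $O_s(n^{1/4})$ vertices $u$, the convex hull of the patterns of $u$ with frequency at least $(\rho/2)^s/4$ contains $[\gamma,1-\gamma]^s$.*

*Proof.* Fix one of the $s!$ orders of the coordinates, and expose a random $x\in\mathcal F$ in that order. Given a prefix, consider the next values that have conditional probability at most $n^{\alpha/2-1}$. Call them *light* if their total conditional probability is at least $n^{-\alpha/2}$. Conditioned on being light, the next value has an $\alpha$-bounded law.

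With probability $1-o(1)$, every exposed value has conditional probability at least $1/(nL)$, and every exposed value that is not light has conditional probability above $n^{\alpha/2-1}$. Spreadness then implies that, for every $i$, at most $\gamma i$ of the first $i$ values are not light.

Call a prefix *bad* for $u$ if it has light values and $u$ does not split their law. By (R) and Markov's inequality, for all but $O_s(n^{1/4})$ vertices $u$, the probability of meeting a bad prefix is at most $\rho^s/2$.

Fix such a $u$ and any target pattern. At each step, with conditional probability at least $\rho$, the prefix is bad, or the value is not light, or its adjacency to $u$ matches the target. Hence, with probability at least $\rho^s/4$, the pattern has at most $\gamma i$ errors among its first $i$ entries, for every $i$. One such pattern $\pi$ has frequency at least $(\rho/2)^s/4$.

Given $w\in\mathbb R^s$, order the coordinates by decreasing $|w_i|$, and use the target that is $1$ exactly where $w_i<0$. Partial summation gives
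$$\langle w,\pi\rangle\le\sum_{w_i<0}w_i+\gamma\|w\|_1=\min_{y\in[\gamma,1-\gamma]^s}\langle w,y\rangle .$$
The lemma follows from the separating hyperplane theorem. ∎

Now fix $K\ge1$ and put $\Delta=4K+6$. Choose $s_0\ge4$ so that
$$(2K+2)\log s\le\alpha's/4\qquad\text{for all }s\ge s_0.\tag{2}$$
Choose $s_1\ge s_0$ so that Lemma 5 applies whenever $3\le q\le s_0$ and $s\ge s_1/2$.

For $i\in\{0,1\}$, a *family of type $i$* is an $\alpha'$-spread $s$-family with $s_i/2\le s\le s_i$ and deficiency at most $\Delta\log s$. Call a pattern *popular* if its frequency is at least a small constant $\kappa_0$. A vertex is *good* for such a family if:

* the convex hull of its popular patterns contains $[\gamma,1-\gamma]^s$; and
* in the case of type 1, there is no $q\in[3,s_0]$ modulo which the weights of its popular patterns are all congruent.

By Lemmas 5 and 6, we can fix $\kappa_0$ so that **all but $O(n^{1/2})$ vertices are good for any given family of either type.**

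We will twice use the following observation. If the entries of $w$ sum to zero, then for every real $m$,
$$\sum_i|w_i-m|\ge\tfrac12\|w\|_1 .\tag{3}$$
Indeed, the left side is at least $\sum_i|m|$, and the triangle inequality finishes the proof.

**Lemma 7.** *Take $h$ pairs of families, each pair having one family of each type, where $h$ is sufficiently large in terms of $\rho$ and $s_1$. Let $X$ be the disjoint union of their coordinate sets, and let $u$ be good for all of them. Let $w\in\mathbb R^X$ have sum zero, and let $\sigma$ be an integer with $\rho/2\le\sigma/|X|\le1-\rho/2$. Then one can choose a popular pattern in each family so that their concatenation $\pi$ has weight $\sigma$ or $\sigma+1$, and*
$$\langle w,\pi\rangle\le-\rho\|w\|_1/16 .$$

*Proof.* Start with the vector whose entries all equal $\sigma/|X|$. Subtract $\rho/4$ on the $\lfloor|X|/2\rfloor$ coordinates where $w$ is largest, and add $\rho/4$ on the $\lfloor|X|/2\rfloor$ where it is smallest. The result $y$ lies in $[2\gamma,1-2\gamma]^X$ and has sum $\sigma$. By (3), $\langle w,y\rangle\le-\rho\|w\|_1/8$.

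Reserve the $\rho h/32$ pairs carrying the least $\ell^1$ mass of $w$. In all other families, choose popular patterns independently at random with mean $y$.

By Markov's inequality, their contribution to $\langle w,\pi-y\rangle$ is at most $\rho\|w\|_1/32$ with probability at least $\rho/33$. By Chebyshev's inequality, their total weight is within $h^{2/3}$ of its mean with probability $1-O(h^{-1/3})$. Fix a choice with both properties. The required inequality now holds whatever we choose in the reserved pairs.

For a reserved pair, let $S\subseteq\{0,\dots,2s_1\}$ be its set of attainable total weights. The type 0 family has two different popular weights, so the greatest common divisor of the differences in $S$ is at most $s_0$. The type 1 family then forces this divisor to be 1 or 2.

Many reserved pairs have the same set $S$. The sumset of a bounded number of these sets contains a progression $\{c,c+2,\dots,c+4s_1\}$. The remaining reserved pairs can move from their minimum total to their maximum total in steps of size at most $2s_1$. So the reserved pairs attain $z$ or $z+1$ for every integer $z$ in their range, apart from $O_{s_1}(1)$ values at each end.

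If the reserved pairs have $m$ coordinates in all, their range contains $[\gamma m,(1-\gamma)m]$. The total we need lies within $h^{2/3}$ of $[2\gamma m,(1-2\gamma)m]$. Since $m\ge\rho h/32$, this suffices. ∎

### 3.3 A potential

We use a hyperbolic cosine potential, as in [14]. For $0<\lambda\le1$ and $y\in\mathbb R^m$, put
$$\Phi(y)=\min_c\sum_i\cosh\lambda(y_i-c),\qquad w(y)_i=\sinh\lambda(y_i-c),$$
where $c$ is the minimiser. The entries of $w=w(y)$ sum to zero, and $\|w\|_1\ge\Phi(y)-m$. For $|t|\le1$ we have $\cosh(z+t)\le(1+t^2)\cosh z+t\sinh z$. So for $\pi\in\{0,1\}^m$,
$$\langle w,\pi\rangle\le-2\lambda\|w\|_1\quad\Longrightarrow\quad\Phi(y+\pi)\le(1-\lambda^2)\Phi(y)+2\lambda^2m.\tag{4}$$
By Jensen's inequality, the mean $\bar y$ of $y$ satisfies
$$\cosh\lambda(\bar y-c)\le\Phi(y)/m.\tag{5}$$

## 4. Proof of Proposition 3

Put $k=KL$ and
$$\delta=\frac{\alpha}{9\log(1/\rho)},\quad\lambda=\frac{\rho\delta}{48K},\quad\delta_1=\frac{\lambda\rho\delta}{2},\quad\delta_2=\frac{\rho\delta_1}{4},\quad\alpha_0=\min\Big(\frac\alpha4,\frac1{s_1}\Big).$$
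Two constants $D$ and $D_*$, defined in §4.3, will depend only on $K,\alpha,\rho$. Choose $0<\varepsilon\le\delta_2$ so that $g=K/\varepsilon$ is an integer and
$$\kappa_0^{2\varepsilon L}\ge n^{-\alpha'/2},\qquad2^{2s_1\varepsilon L}\le n^{1/10}.\tag{6}$$
Then choose $\eta$ small, $J$ large and $h$ large, in that order, each in terms of all earlier constants. Put $M=2gh(s_0+s_1)$.

### 4.1 The gadget

Put $B=2^{J+4}$ and define $t$ by $\rho^t=n^{-\alpha_0}$. A set $T$ of $t$ vertices partitions $V$ into $2^t$ *cells*, according to adjacency to $T$. We choose $T\subseteq V^\circ$ so that:

* $T$ induces a disjoint union of complete $B$-partite graphs with parts of size $BM$;
* every cell contains at least $\rho^t|V^\circ|$ vertices of $V^\circ$.

This is the greedy embedding of Prömel and Rödl [13]. Choose each new vertex in the appropriate current cell, so that it splits the uniform measure on the intersection of $V^\circ$ with each current cell. By (R), at most $2^tn^{1/4}+t$ vertices are forbidden, so a choice exists.

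Label the components of $T$ independently. The labels *all* and *none* each have probability $1/3$, and each label $x\in[M]$ has probability $1/(3M)$. Let $W_x$ be the set of vertices in $V^\circ$ whose neighbourhood in $T$ is exactly the union of the components labelled neither *none* nor $x$. Then $|W_x|\ge n^{1-\alpha_0}/2$.

Independently, choose $J$ independent uniform vertices of $V$. Let $\nu$ be the average of the uniform measures on their cells. These $J$ random measures are independent, and each has expectation $\mu$. By (Q),
$$\mathbb E\,Q(\nu)\le6/J+o(1),\qquad\mathbb E\big(\nu(N(v))-p\big)^2\le1/J+o(1)\quad(v\in V^\circ).$$
Call $v$ *typical* if $\nu(N(v))=p\pm\eta$. By Markov's inequality, with probability at least $1/2$ all of the following hold:

* $Q(\nu)\le\eta^{12}$;
* at least half of $T$ is typical;
* for at least $M/2$ labels $x$, at least half of $W_x$ is typical.

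Retain $M/2$ such labels. There is a set $T_*\subseteq T$ of at least $t/2^{J+1}=8t/B$ typical vertices that all have the same adjacency to the $J$ chosen vertices. Choose it without looking at the labels.

At least a $4/B$ fraction of the components of $T$ contain at least $4BM$ vertices of $T_*$. In each of these, two parts contain at least $M$ vertices of $T_*$. So $T_*$ contains at least $4t/(B^3M)$ induced copies of $K_{M,M}$, in distinct components. Put
$$\tau=\min(t/B^3,\ \eta k).$$
Note that $\tau/L$ is a positive constant independent of $h$. With high probability, at least $\tau/M$ of these copies are labelled *all*, at least $\tau/M$ are labelled *none*, and $\Omega(L)$ have each label $x$. Fix an outcome with all the properties above. The sets $W_x$ are then disjoint.

Every $v$ in the support of $\nu$ is adjacent to all of $T_*$ or to none of it. Write $\chi(v)=1$ or $0$ accordingly. We have $\nu(\chi=1)=p\pm\eta$. So the measures $\nu^0,\nu^1$ obtained by conditioning on $\chi$ are at most $(2/\rho)\nu$, and are $(\alpha/3)$-bounded.

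Finally, Cauchy–Schwarz gives $\mathbb E_{v\sim\nu}(\nu(N(v))-p)^2\le Q(\nu)^{1/2}$. So the typical vertices have $\nu$-measure at least $1-\eta^4$.

### 4.2 The core and the correcting families

Choose $P=(v_1,\dots,v_k)$ independently from $\nu$ conditioned on being typical. Divide $P$ into intervals $C_1,\dots,C_g$ of length $\varepsilon L$. With probability at least $1/2$:

* **(P1)** Every $u\in P$ has $pk\pm3\eta k$ neighbours in $P$, and $\sum_{u\in P}\chi(u)=pk\pm3\eta k$.
* **(P2)** $\sum_{u,u'\in P}|\mathbb E_{x\sim\nu}f(u,x)f(u',x)|\le\eta^4k^2$.
* **(P3)** For each $j$ and each retained $x$, at least a third of the vertices of $W_x$ have $p(k-\varepsilon L)\pm3\eta k$ neighbours in $P\setminus C_j$.

Here (P1) and (P3) hold with high probability by the inequalities of Hoeffding and Markov. The sum in (P2) has expectation at most $k+4\eta^6k^2$.

Divide the retained labels into $g$ groups, each consisting of $h$ blocks of size $s_0$ and $h$ blocks of size $s_1$. For a block of size $s$ in group $j$, we construct a family **using only $P\setminus C_j$**.

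Start with the product of the subsets of the $W_x$ described in (P3). By pigeonhole, fix the weight of every $u\in P\setminus C_j$, and fix the number of neighbours of each coordinate in $P\setminus C_j$. The resulting family has deficiency at most
$$1+K\log(s+1)+o(1)\le(2K+2)\log s.$$

Next, as in [9], take a maximal set $I$ of coordinates for which some $y$ satisfies $\Pr(x_I=y)\ge n^{(\alpha'/2-1)|I|}$. The deficiency is at least $\alpha'|I|/2$, so (2) gives $|I|\le s/2$. Condition on $x_I=y$ and delete the coordinates in $I$.

This is the family of the block. By maximality it is $(\alpha'/2)$-spread. Its deficiency has not increased, and the quantities fixed above are still constant on it. Every subfamily of relative size at least $n^{-\alpha'/2}$ is therefore a family of type 0 or 1, according to the size of the block.

Let $X_j$ be the set of surviving labels of group $j$, and put $X=\bigcup_jX_j$. Then $M/4\le|X|\le M/2$.

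For $u\in C_j$, let $a(u)$ be $p|X_j|$ plus the sum of the fixed weights of $u$ in the families of the other groups. This is the planned number of neighbours of $u$ among the correcting vertices. Double counting gives
$$\sum_{u\in P}a(u)=|X|(pk\pm3\eta k).\tag{7}$$

### 4.3 Reducing all errors to a constant

We now add a sequence $Y$ of $\varepsilon L$ further vertices, giving each a planned value $a(v)\in[0,|X|]$. The vertices of $P$ and $Y$ are called *rows*. When the current rows are $U=\{v_1,\dots,v_i\}$, put
$$b(u)=a(u)+\tau\chi(u)\le2\eta k,\qquad y_u=\deg_U(u)+b(u)\qquad(u\in U),$$
$$y_T=|X|-1+\sum_{u\in U}\chi(u),\qquad y_X=\frac{3\tau}4+\frac1{|X|}\sum_{u\in U}a(u).$$
These are the planned degrees of the rows, the gadget and the correcting vertices. Let $y=(y_u)_{u\in U}$, and let $\bar y$ be its mean.

Each new row will be drawn from $\nu^0$ or $\nu^1$, conditioned on a set of measure at least $n^{-\alpha/2}$ determined by the past. The process halts if no suitable set exists. Thus each row takes any given value with conditional probability at most $n^{-3/4}$. By (R), it fails to split a previously determined $\alpha$-bounded measure with probability at most $n^{-1/2}$.

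We record three properties that the generated rows have with high probability.

**(G1)** *The rows are distinct and avoid $T$. For $\chi\in\{0,1\}$, every prescribed adjacency to at most $D$ rows has $\nu^\chi$-measure at least $\rho^D$.*

This follows from a union bound over $L^{O(1)}$ conditions.

**(G2)** *For a block in group $j$, list the rows of $C_j$ and then those of $Y$. Each listed row is good for every subfamily of relative size at least $n^{-\alpha'/2}$ obtained by fixing the patterns of the preceding rows in the list.*

To see this, expose $P\setminus C_j$ first. By (6), each row has at most $n^{1/10}$ subfamilies to consider. It fails to be good for any one of them with probability $O(n^{1/2}\cdot n^{-3/4})$.

The third property needs a definition. A *recipe of level $m$* specifies:

* a value $\chi\in\{0,1\}$;
* the indices of a subset $P_0\subseteq P$, and an integer $d_0\in[0,k]$;
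* numbers $w'_u\in[-1,1]$ for $u\in P_0$, all multiples of $2\delta_1/K$;
* at most $m$ *named* vertices of $V$, each with a prescribed adjacency;
* the indices of some *controlled* rows outside $P_0$, each with a prescribed adjacency.

For fixed $m$ there are at most $n^{C_0+m}$ recipes, where $C_0=C_0(K,\delta_1)$ is an integer.

To execute a recipe, start with the set of vertices $v$ that have the prescribed adjacencies to the named vertices and satisfy
$$\deg_{P_0}(v)=d_0,\qquad\Big|\sum_{u\in P_0}w'_uf(u,v)\Big|\le\delta_2L.$$
Go through the controlled rows in increasing order, stopping if the current set has $\nu^\chi$-measure below $n^{-\alpha/2}$. If the row splits $\nu^\chi$ conditioned on the current set, impose its prescribed adjacency. Otherwise *skip* the row.

Put $D_0=0$, $D_{j+1}=D_j+3(C_0+D_j+1)$ and $D=D_{\lceil2/\lambda\rceil}$.

**(G3)** *For $j<\lceil2/\lambda\rceil$, every recipe of level $D_j$ skips fewer than $D_{j+1}-D_j$ rows.*

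For a fixed recipe, expose $P_0$ first and then the other rows in order. The probability of at least $r$ skips is at most $(2kn^{-1/2})^r\le n^{-r/3}$. A union bound over recipes proves (G3).

The next lemma supplies the set from which the next row is drawn.

**Lemma 8.** *Assume (P2), and assume (G1) and (G3) for the current $i$ rows. Let $U^+$ consist of the $(1-p)\delta L$ rows with largest $y_u$, and $U^-$ of the $p\delta L$ rows with smallest $y_u$. Put $w=w(y)$. Take any $\chi\in\{0,1\}$, any $\psi\in[0,\infty)^U$ and any integer $d_1=pi\pm\delta_2L$.*

*Then there is $E\subseteq U^+\cup U^-$ with $|E|\le D$ and $\sum_{u\in E}\psi_u\le\lambda\|\psi\|_1$, together with a set of $\nu^\chi$-measure at least $n^{-\alpha/2}$ whose vertices $v$ all satisfy:*

1. *$\deg_U(v)=d_1\pm D$;*
2. *$v$ is adjacent to all of $U^-\setminus E$ and to none of $U^+\setminus E$;*
3. *$\sum_{u\in U}w_uA(u,v)\le-2\lambda\|w\|_1$.*

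*Proof.* Give a row the score $|w_u|/\|w\|_1+\psi_u/\|\psi\|_1$, with $0/0=0$. Rank $U^+\cup U^-$ by decreasing score. For some $j<\lceil2/\lambda\rceil$, the rows with ranks in $(D_j,D_{j+1}]$ have total score at most $\lambda$. Name the first $D_j$ rows.

Choose $Z\subseteq P\setminus(U^+\cup U^-)$ of size $\delta_1L$, and put $P_0=P\setminus(U^+\cup U^-\cup Z)$. All unnamed rows outside $P_0$ are controlled. There are at most $3\delta L$ of them. Prescribe adjacency to $U^-$, and non-adjacency to $U^+$ and to the remaining rows of $Y$.

Outside $U^+\cup U^-$ we have $|w_u|\le w_*:=\|w\|_1/(\rho\delta L)$. For $u\in P_0$, obtain $w'_u$ by rounding $w_u/w_*$ towards zero to a multiple of $2\delta_1/K$.

By (P2) and Chebyshev's inequality, both $|\sum_{P_0}f(u,v)|$ and $|\sum_{P_0}w'_uf(u,v)|$ are at most $\delta_2L$ outside a set of $\nu^\chi$-measure at most $4\eta^4K^2/(\rho\delta_2^2)\le\rho^D/2$. So by (G1), some $d_0=p|P_0|\pm\delta_2L$ gives a starting set of measure at least $\rho^D/(2k+2)$.

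Prescribe the adjacencies to $Z$ so that the total prescribed degree is $d_1$. This requires $p|Z|\pm3\delta_2L$ neighbours in $Z$, a number between $0$ and $|Z|$.

Execute this recipe. Since $\rho^{3\delta L}=n^{-\alpha/3}$, the current set always has measure at least $n^{-\alpha/2}$. Let $E$ be the set of skipped rows in $U^+\cup U^-$. By (G3) and the choice of $j$, its total score is at most $\lambda$. This proves everything except item 3.

Since $w$ has sum zero, the sum in item 3 equals $\sum_uw_uf(u,v)$. Let $m$ be a median of $w$. We have $p|U^+|=(1-p)|U^-|$. So with no skips, $U^+\cup U^-$ would contribute
$$-p\sum_{U^+}(w_u-m)-(1-p)\sum_{U^-}(m-w_u)\le-\frac{p(1-p)\delta L}{i}\sum_U|w_u-m|\le-6\lambda\|w\|_1,$$
by (3) and $i\le2k$. There are four further contributions, each at most $\lambda\|w\|_1$:

* the correction for $E$;
* the other rows outside $P_0$, which give at most $2\delta_1Lw_*$;
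* the rounding errors, which give at most $(2\delta_1/K)kw_*$;
* the rounded sum over $P_0$, which gives at most $\delta_2Lw_*$. ∎

**The process.** Choose a constant $\theta\ge D+3$ with $242K/\cosh\lambda(\theta-1)<\rho\delta$. At each step, make the following choices for the new row $v$.

* Set $\chi(v)=1$ if $y_T<\bar y$, and $\chi(v)=0$ otherwise.
* Set $a(v)=(p+\rho/4)|X|$ if $y_X<\bar y$, and $a(v)=(p-\rho/4)|X|$ otherwise.

These choices determine $b(v)$. Draw $v$ from $\nu^{\chi(v)}$ conditioned on the set given by Lemma 8, with
$$d_1=\lfloor\bar y-b(v)\rfloor,\qquad\psi_u=\max\big(e^{|y_u-\bar y|-\theta}-1,\,0\big).$$
Fix an outcome satisfying (P1)–(P3) and (G1)–(G3).

**Lemma 9.** *The process runs for all $\varepsilon L$ steps. At the end, $y_T$, $y_X$ and every $y_u$ are within $D_*$ of $\bar y$, where $D_*$ depends only on $K,\alpha,\rho$.*

*Proof.* Initially every $y_u$ is $pk\pm5\eta k$. One step increases $\bar y$ by
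$$\frac{2\deg_U(v)+b(v)-\bar y}{i+1}=\frac{\bar y-b(v)\pm(2D+2)}{i+1}.$$
While $|\bar y-pi|\le10\eta k$, this increment is $p\pm13\eta$. There are at most $k/3$ steps, so that inequality persists. Hence $d_1=pi\pm\delta_2L$ at every step, and the process never halts early.

By (P1) and (7), the differences $y_T-\bar y$ and $y_X-\bar y$ start with absolute value at most $9\eta k$. Each step moves each of them in the direction of zero by an amount between $\rho/8$ and $1$. Since $\eta$ is small in terms of $\varepsilon$, both end in $[-1,1]$.

By item 3 of Lemma 8, inequality (4) applies to the old rows. The new entry $y_v$ is within $D+2$ of their updated mean. By (5), including it multiplies the potential by at most $1+e^{D+2}/k$. So the new potential satisfies
$$\Phi'\le(1-\lambda^2/2)\Phi+5\lambda^2k.$$
Initially $\Phi\le ke^{5\lambda\eta k}$. Thus $\Phi\le11k$ throughout the second half of the process.

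During that half, (5) and $\cosh(z+z')\le2\cosh z\cosh z'$ give
$$\sum_u\cosh\lambda(y_u-\bar y)\le242k.\tag{8}$$
So fewer than $\rho\delta L$ rows have $|y_u-\bar y|>\theta-1$, and each of them lies in $U^+$ or $U^-$, according to sign. For such a row outside $E$, the next step decreases $|y_u-\bar y|$ by at least $\rho/2$. No deviation increases by more than $1$, and the new row has $\psi_v=0$. Hence $\Psi=\sum_u\psi_u$ satisfies
$$\Psi'\le(e^{-\rho/2}+e\lambda)\Psi+eD\le(1-\rho/4)\Psi+eD.$$
At the halfway point, (8) gives $\Psi\le k^{O(1)}$. So at the end $\Psi\le4eD/\rho+1$, which bounds every deviation as required. ∎

### 4.4 Correcting the rows

Let $U=P\cup Y$, and let $d$ be the final value of $y_T$. This is an integer with $d\ge\rho k/2$. We will add $\tau$ vertices of $T_*$ at the end. So to reach degree $d$, a row $u$ needs
$$\sigma(u)=d-\deg_U(u)-\tau\chi(u)=a(u)\pm2D_*$$
neighbours among the correcting vertices.

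We process the rows one at a time, each time restricting families to popular patterns of that row. Each family is restricted $2\varepsilon L$ times. By (6) and (G2), the current row is always good for the current families.

First, for each $j$, process $C_j$ using the families of group $j$. For $x\in X_j$, let $c_x$ count the neighbours of coordinate $x$ among the processed rows of $C_j$. Apply Lemma 7 with $w=w(c)$. The target is $\sigma(u)$ minus the fixed weights from the other groups, which is an integer equal to $p|X_j|\pm2D_*$.

Since $2\lambda\le\rho/16$, inequality (4) keeps $\Phi(c)\le2|X_j|$. So at the end the $c_x$ differ by $O(1)$. Their mean is $p\varepsilon L\pm\eta k$, because $h$ is large. Every coordinate in $X$ now has a fixed number of neighbours in $P$, and this number is $pk\pm5\eta k$.

Next, process $Y$ using all the families together. Now let $c_x$ count the neighbours of coordinate $x$ in $P$ and in the processed part of $Y$. Apply Lemma 7 with $w=w(c)$ and target $\sigma(u)$. The potential starts at no more than $|X|e^{5\lambda\eta k}$. By (4), it ends at no more than $3|X|$. So the final $c_x$ differ by $O(1)$.

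Their mean is
$$\frac1{|X|}\sum_{u\in U}\big(a(u)\pm(2D_*+1)\big)=y_X-\frac{3\tau}4\pm\frac{2k(2D_*+1)}{|X|}=d-\frac{3\tau}4\pm\frac\tau{10}.\tag{9}$$
The last step holds for large $h$, because $D_*$ and $\tau/L$ do not depend on $h$.

Choose one tuple from each remaining family, avoiding $U\cup T$. This is possible because the families are spread. The chosen vertices are distinct, since the sets $W_x$ are disjoint. Identify each label $x\in X$ with its chosen vertex. Every row $u$ now has $\sigma(u)$ or $\sigma(u)+1$ neighbours in $X$.

### 4.5 Correcting the correcting vertices

For $x\in X$, put $\ell_x=\deg_{U\cup X}(x)+\tau-d$. Edges inside $X$ contribute only $O(1)$ to each degree. So the integers $\ell_x$ differ by $O(1)$, and by (9) they lie in $[\tau/8,3\tau/8]$. Write
$$\ell_x=2|X|\ell+e_x,\qquad0\le e_x=O(1),$$
with a common integer $\ell\ge0$. Since $|X|\ge M/4$, we have $\ell\le\tau/M$.

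From the copies of $K_{M,M}$ in $T_*$, select a set $T'$ of exactly $\tau$ vertices, consisting of:

* $\ell$ copies of $K_{|X|,|X|}$, from distinct components labelled *none*;
* $e_x$ vertices from components labelled $x$, for each $x\in X$;
* the remaining vertices from components labelled *all*.

In the last two cases, use only one side of each $K_{M,M}$, so that those vertices are isolated in $T'$. There are enough vertices of each kind, by §4.1.

Consider the subgraph induced by $U\cup X\cup T'$.

* A row $u$ has $\tau\chi(u)$ neighbours in $T'$, so its degree is $d$ or $d+1$.
* A vertex $x\in X$ has $\tau-\ell_x$ neighbours in $T'$, so its degree is $d$.
* A vertex of $T'$ has $d-|X|+1$ neighbours in $U$. It has $|X|$ further neighbours if its label is *all* or *none*, and $|X|-1$ otherwise. So its degree is $d+1$ or $d$.

This proves Proposition 3, and with it Theorems 2 and 1. ∎

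## 5. The remaining unit

The hypothesis $q\ge3$ in Lemma 5 is used only in (1). The lemma fails for $q=2$ whenever $A$ has rank $O(\log n)$ over $\mathbb F_2$. In that case, fixing the sum of the columns of a tuple modulo 2 costs only bounded deficiency, and determines the parity of every weight. This is why Lemma 7 gives "$\sigma$ or $\sigma+1$". We also used that unit of slack in §4.5. A proof of the exact conjecture along these lines would have to arrange the parities of the degrees by a separate argument.
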